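\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\IR}{\mathbf{R}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\LIM}{\operatorname*{LIM}}
\newcommand{\olim}{\omega\text{-}\!\lim_{t\to\infty}}

\begin{document}

\begin{center}
{\bf THE EXACT RANGE OF THE ZETA FUNCTION FORMULA\\ FOR DIXMIER TRACES}

\vspace{.2in}
AMS classification nos. Primary: 46L51, 58B34; secondary: 40E05, 47B10.
\end{center}
\begin{center}
Claude\\
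Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\sc Abstract.}
We determine all pairs, consisting of a Lorentz ideal and an extended limit,
for which the Dixmier trace in semifinite von Neumann algebras is given by the
asymptotics of the zeta function. We do the same for the heat semigroup.
Neither regularity of the ideal nor invariance of the limit is assumed. For the
Dixmier ideal this yields a converse to the theorem of Carey, Phillips and
Sukochev in its strongest known form. We deduce a complete answer to a question
of Gayral and Sukochev, and show that the regular variation condition which they
expected to be necessary is not. Finally we characterise, by complete
monotonicity, the Dixmier traces which are zeta function residues.
\end{quote}

\section{\bf Introduction}

Let $\cn$ be a von Neumann algebra with a faithful normal semifinite trace
$\tau$. Let $\psi$ be an increasing concave function on $[0,\infty)$ with
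$\psi(0)=0$ and $\psi(t)\to\infty$. For $T\in\cn$ with generalised singular
values $\mu_s(T)$ put $B_T(t)=\int_0^t\mu_s(T)\,ds$. The Lorentz ideal
$\cm_\psi(\cn)$ consists of those $T\in\cn$ with $B_T(t)=O(\psi(t))$ as
$t\to\infty$. An extended limit $\omega$ defines a functional on its positive
cone by
$$\tau_\omega(T)=\olim\frac{B_T(t)}{\psi(t)}.$$
When this functional is additive, its linear extension is a Dixmier trace
\cite{Dix}, \cite{KSS}. Singular values are seldom accessible, and in practice
one relies on the zeta function formula
\begin{equation}\label{zeta}
\olim\frac{\tau(AT^{1+1/\log t})}{\psi(t)}=c\,\tau_\omega(AT),
\qquad A\in\cn,\quad 0\le T\in\cm_\psi(\cn),
\end{equation}
or on its analogue for the heat semigroup.

For $\psi(t)=\log(1+t)$ and $c=1$, the case in which the limits are ordinary
ones goes back to Connes \cite{Co}. Carey, Phillips and Sukochev
(\cite{CPS}, Theorems 3.1 and 3.8) proved \eqref{zeta} for this $\psi$ whenever
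$\omega$ is invariant under dilations, under the exponentiations $t\mapsto t^a$
and under the Ces\`aro mean. Ces\`aro invariance was later found to be
unnecessary (see \cite{CRSS}, \cite{SZ}), and Sukochev, Usachev and Zanin
\cite{SUZ1} showed that exponentiation invariance alone suffices. The most
general version known to us is due to Gayral and Sukochev \cite{GS}. They proved
\eqref{zeta}, with $c=\Gamma(1+k)$, for exponentiation invariant $\omega$ and for
functions $\psi$ which satisfy an extrapolation condition and
\begin{equation}\label{rv}
\lim_{t\to\infty}\frac{\psi(t^a)}{\psi(t)}=a^k\qquad\text{for all }a>0.
\end{equation}
All of these conditions are sufficient ones. In the introduction to \cite{GS} it
is asked for which $\psi$ the zeta function and heat formulae hold for all
exponentiation invariant $\omega$, and the belief is expressed that \eqref{rv}
is necessary for the former.

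A related problem arises if the two sides of \eqref{zeta} are allowed different
extended limits. The left side then defines a zeta function residue. Normalised
residues are Dixmier traces \cite{SZ}, \cite{KSS}, but not every Dixmier trace is
a residue (\cite{SUZ2}, Theorem 3.10). Residues on principal ideals are studied
further in \cite{TU}.

The purpose of this paper is to replace sufficient conditions by exact ones, for
arbitrary $\psi$ and $\omega$. Consider the doubling condition
\begin{equation}\label{D}
\psi(t^2)=O(\psi(t)),\qquad t\to\infty .
\end{equation}
When it holds, we say that $\omega$ has {\bf degree} $k$ if
\begin{equation}\label{deg}
\olim\frac{\psi(t^a)}{\psi(t)}f(t^a)=a^k\,\omega(f)
\qquad\text{for all }f\in L^\infty(\IR_+^*),\ a>0 .
\end{equation}
Put
$$K(c)=\{k\ge0\ |\ \Gamma(1+k)=c\}.$$
This set has at most two points, and $K(1)=\{0,1\}$. Our main result, Theorem
\ref{main}, is that {\it \eqref{zeta} holds if and only if $\psi$ satisfies
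\eqref{D} and $\tau_\omega$ is a convex combination of Dixmier traces defined by
extended limits with degrees in $K(c)$.} Every $\psi$ satisfying \eqref{D}
admits extended limits which have a degree, and we find all the degrees that
occur. For $\psi(t)=\log(1+t)$ the conclusion is that the formula of \cite{CPS}
holds for the traces considered in \cite{SUZ1} and for no others.

The key point, made in Section 2, is that \eqref{zeta} turns into a convolution
equation when $T$ is rescaled along the exponentiations. The positive solutions
of that equation are given by a theorem of Deny. The outcome is a weak$^*$
counterpart of the Mercerian theorems of Drasin and Shea (\cite{DS};
\cite{BGT}, Chapter 5). The main theorem is proved in Section 3, and Section 4
gives the corresponding criterion for the heat semigroup.

In Section 5 we answer the question of Gayral and Sukochev. The condition on
$\psi$ is that, apart from a set of uniform density zero, $\psi(t^a)/\psi(t)$
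approaches the set $\{a^k\ |\ k\in K(c)\}$. The ratio may pass between two values
infinitely often. As a result there are ideals on which both formulae hold
although no function defining the ideal satisfies \eqref{rv}.

Section 6 treats the problem with two extended limits. We show that
$\tau_\omega$ is a multiple of a residue exactly when the functions
$\lambda\mapsto\olim B_T(t^{1/\lambda})/\psi(t)$ are completely monotone.

\subsection{\bf Generalities on extended limits}

An {\bf extended limit} is a state $\omega$ on $L^\infty(\IR_+^*)$ which vanishes
on every function with bounded support. It may be applied to any measurable
function that is bounded for large $t$. A formula for an $\omega$-limit always
includes the assertion that the function concerned is of this kind. We call
$\omega$ {\bf exponentiation invariant} if $\olim f(t^a)=\omega(f)$ for all $f$
and all $a>0$. The letter $C$ denotes a constant which may change from line to
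line.

In this subsection and the next we assume \eqref{D}. Put $\Psi(u)=\psi(e^u)$ for
$u\ge0$. As $\Psi(0)>0$, iteration of \eqref{D} gives $\nu>0$ such that
\begin{equation}\label{growth}
\Psi(su)\le C(1+s)^\nu\Psi(u),\qquad s,u\ge0 .
\end{equation}
In particular $\psi(t)=O((\log t)^\nu)$.

\begin{defn}
Let $\ce$ be the space of real measurable functions $h$ on $(0,\infty)$, modulo
null functions, for which $h/\Psi$ is bounded. Let $\ce_0$ be the subspace on
which $h/\Psi$ tends to zero at infinity, and let $\cc$ be the cone of
nonnegative nondecreasing functions in $\ce$. For $h\in\ce$ and $a>0$ put
$$D_ah(u)=h(au),\qquad \hat h(u)=\int_0^\infty e^{-s}h(su)\,ds .$$
A {\bf limit functional} is a positive linear functional on $\ce$ which vanishes
on $\ce_0$.
\end{defn}

By \eqref{growth} the commuting maps $D_a$ and $h\mapsto\hat h$ preserve $\ce$,
$\ce_0$ and $\cc$. The formula
$$\Lambda_\omega(h)=\olim\frac{h(\log t)}{\psi(t)}$$
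identifies extended limits with the limit functionals taking the value $1$ at
$\Psi$. Condition \eqref{deg} says that $\Lambda_\omega\circ D_a=a^k\Lambda_\omega$
for all $a>0$.

Suppose that $\omega$ is exponentiation invariant. Then
$\tilde\omega(f)=\omega(f\circ\log)$ is invariant under each $D_a$. The functions
$\sigma_a=\Psi/D_{1/a}\Psi$ are bounded and bounded away from zero, and
\begin{equation}\label{cocycle}
\Lambda_\omega(D_ah)=\tilde\omega(\sigma_a\,h/\Psi),\qquad
\sigma_{ab}=\sigma_a\cdot D_{1/a}\sigma_b .
\end{equation}

\subsection{\bf Existence of extended limits of given degree}

Let $k_-$ be the supremum of those $k$ for which $a^{-k}\Psi(au)/\Psi(u)$ is
bounded away from zero on $a,u\ge1$. Let $k_+$ be the infimum of those $k$ for
which it is bounded there. These are the Matuszewska indices of $\Psi$, and
$0\le k_-\le k_+\le\nu$. The next result is in the spirit of the existence
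theorem for P\'olya peaks (\cite{BGT}, Section 2.5).

\begin{prop}\label{exist}
An extended limit of degree $k$ exists if and only if $k_-\le k\le k_+$.
\end{prop}

\begin{proof}
If $\omega$ has degree $k$ then $\Lambda_\omega(D_a\Psi)=a^k$ for all $a$, which
gives $k_-\le k\le k_+$.

Conversely let $k_-\le k\le k_+$ and put $g(x)=e^{-kx}\Psi(e^x)$. By
\eqref{growth}, $g(x+y)$ and $g(x)$ are comparable when $y$ stays bounded. We
claim that there are intervals $[p_n,q_n]$ with $p_n\to\infty$ and
$$\int_{p_n}^{q_n}g\ \ge\ n\,(g(p_n)+g(q_n)).$$
If not, there are $M$ and $x_0$ such that $\int_p^qg\le M(g(p)+g(q))$ whenever
$q>p\ge x_0$.

Suppose first that $g$ is integrable at infinity. Then $g(q)\to0$, so
$G(p)=\int_p^\infty g$ satisfies $G\le Mg$ on $[x_0,\infty)$. Thus $e^{p/M}G(p)$
decreases there and $G$ is comparable with $g$. It follows that
$g(x+y)\le Ce^{-y/M}g(x)$ for $x,y\ge0$, so $k_+<k$. Suppose next that $g$ is not
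integrable. Then $G(q)=\int_{x_0}^qg$ tends to infinity, so $G\le2Mg$ eventually.
Thus $e^{-q/2M}G(q)$ eventually increases and $G$ is eventually comparable with
$g$, whence $k_->k$. Both cases are impossible and the claim follows.

Now put
$$\Lambda_n(h)=\Big(\int_{p_n}^{q_n}g\Big)^{-1}\int_{p_n}^{q_n}e^{-kx}h(e^x)\,dx .$$
For fixed $a$ and $h$, translation by $\log a$ gives
$\Lambda_n(D_ah)-a^k\Lambda_n(h)=O(1/n)$. The limit of $\Lambda_n$ along a free
ultrafilter therefore defines an extended limit of degree $k$.
\end{proof}

\subsection{\bf Notation}

Here $\psi$ is arbitrary. We refer to \cite{FK} and \cite{LSZ}, Chapters 2 and 3,
for the following facts about positive $S,T\in\cn$. If $f$ is continuous and
increasing with $f(0)=0$, then $\tau(f(T))=\int_0^\infty f(\mu_s(T))\,ds$. Also
$\mu_s(T)\le B_T(s)/s$, and
$$B_{S+T}(t)\le B_S(t)+B_T(t)\le B_{S+T}(2t).$$
Hence $\tau_\omega$ is additive as soon as
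\begin{equation}\label{add}
\olim\frac{B_T(2t)}{\psi(t)}=\tau_\omega(T)
\qquad\text{for all }0\le T\in\cm_\psi(\cn).
\end{equation}
Being unitarily invariant, it then extends to a linear functional on
$\cm_\psi(\cn)$ with $\tau_\omega(AT)=\tau_\omega(TA)$ for $A\in\cn$. In this
case we say that $\tau_\omega$ {\bf is a trace}.

Let $\ct_\psi$ be the positive cone of $\cm_\psi({\mathcal B}(\ell^2))$, formed
with the usual trace $\Tr$. Suppose that $B$ is concave and nondecreasing, with
$B(0)=0$ and $B=O(\psi)$ at infinity. The diagonal operator $T$ with entries
$B(n+1)-B(n)$, $n\ge0$, lies in $\ct_\psi$ and satisfies $|B_T-B|\le B(1)$. We say
that $T$ {\bf realises} $B$. The operator realising $\psi$ is denoted $T_\psi$, so
that $\tau_\omega(T_\psi)=1$.

Finally we put $\beta_T(u)=B_T(e^u)$. Under \eqref{D} we have $\beta_T\in\cc$ and
$\tau_\omega(T)=\Lambda_\omega(\beta_T)$.

\section{\bf Preliminary results}

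We begin with two properties of averages of the $D_a$.

\begin{lemma}\label{abel}
Assume \eqref{D}.\\
(i) For $h\in\ce$ we have $\|(D_a\hat h-\hat h)/\Psi\|_\infty\to0$ as $a\to1$.\\
(ii) Let $\rho\ge0$ satisfy $\int_0^\infty\rho(s)(1+s)^\nu ds<\infty$. For every
limit functional $\Lambda$ and every $\beta\in\cc$,
$$\Lambda\Big(\int_0^\infty\rho(s)D_s\beta\,ds\Big)
=\int_0^\infty\rho(s)\Lambda(D_s\beta)\,ds .$$
\end{lemma}

\begin{proof}
(i) We have
$D_a\hat h(u)-\hat h(u)=\int_0^\infty(a^{-1}e^{-s/a}-e^{-s})h(su)\,ds$. Now use
\eqref{growth} and dominated convergence.

(ii) By \eqref{growth} the contribution of $s>R$ to either side tends to zero as
$R\to\infty$. So we may suppose that $\rho$ is supported in $[0,R]$. Take a
partition $0=s_0<\dots<s_n=R$, put $\rho_j=\int_{s_{j-1}}^{s_j}\rho$, and read
$D_0\beta$ as $0$. As $\beta$ is nondecreasing, both sides lie between
$\sum_j\rho_j\Lambda(D_{s_{j-1}}\beta)$ and $\sum_j\rho_j\Lambda(D_{s_j}\beta)$.
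These sums differ by at most $\Lambda(D_R\beta)\max_j\rho_j$, which can be made
arbitrarily small.
\end{proof}

The next lemma reduces the zeta function to $\hat\beta_T$. Conditions like
\eqref{D} are familiar in extrapolation theory (see \cite{ALM}), and comparisons
of zeta functions with Abel means appear in \cite{SUZ2} and \cite{TU}. We give a
direct proof of what we need.

\begin{lemma}\label{compare}
(i) If $\Tr(T_\psi^{1+1/\log t})=O(\psi(t))$ then \eqref{D} holds.\\
(ii) If \eqref{D} holds and $0\le T\in\cm_\psi(\cn)$, then
$$\tau(T^{1+1/r})=\hat\beta_T(r)+o(\Psi(r)),\qquad r\to\infty .$$
\end{lemma}

\begin{proof}
(i) H\"older's inequality gives
$$B_{T_\psi}(e^{2r})\le e^{2r/(r+1)}\Tr(T_\psi^{1+1/r})^{r/(r+1)}
\le e^2\big(1+\Tr(T_\psi^{1+1/r})\big),$$
so that $\Psi(2r)=O(\Psi(r))$.

(ii) Write $\mu_y=\mu_y(T)$ and $w(y)=\min(1,1/y)$. By Tonelli's theorem,
$$\hat\beta_T(r)=\int_0^\infty\mu_y\,w(y)^{1/r}dy,\qquad\text{while}\qquad
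\tau(T^{1+1/r})=\int_0^\infty\mu_y\,\mu_y^{1/r}dy .$$
Fix $0<\epsilon<1$. Since $T$ is bounded and $\psi(y)=O((\log y)^\nu)$, we have
$\mu_y\le C_\epsilon w(y)^{1-\epsilon}$. On the other hand, the integral of
$\mu_y$ over the set where $\mu_y<w(y)^{1+\epsilon}$ is at most $1+1/\epsilon$.
Therefore
$$\hat\beta_T\Big(\frac r{1+\epsilon}\Big)-1-\frac1\epsilon
\ \le\ \tau(T^{1+1/r})\ \le\
C_\epsilon^{1/r}\hat\beta_T\Big(\frac r{1-\epsilon}\Big).$$
Divide by $\Psi(r)$ and let $r\to\infty$. Then let $\epsilon\to0$, using Lemma
\ref{abel}(i).
\end{proof}

The functions $\beta_T$ do not form a $D_a$-invariant set, because $B_T(t^a)$ need
not be concave. The following lemma allows us to pass to the invariant cone
$\cc$.

\begin{lemma}\label{transfer}
Assume \eqref{D}.\\
(i) For each $\beta\in\cc$ there is $T\in\ct_\psi$ such that
$\Lambda(\beta)\le\Lambda(\beta_T)\le\Lambda(D_a\beta)$ for all $a>1$ and all
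limit functionals $\Lambda$.\\
(ii) Let $\Lambda,\Lambda'$ be limit functionals with
$\Lambda(\beta_T)=\Lambda'(\beta_T)$ for all $T\in\ct_\psi$. If
$a\mapsto\Lambda'(D_a\beta)$ is continuous for each $\beta\in\cc$, then
$\Lambda=\Lambda'$ on $\cc$.
\end{lemma}

\begin{proof}
(i) Take $\beta$ right continuous, and let $d\beta$ be the measure on
$[0,\infty)$ which gives mass $\beta(u)$ to $[0,u]$. The function
$B(t)=\int\min(1,te^{-v})\,d\beta(v)$ is concave and nondecreasing, and $B(0)=0$.
For $u\ge0$ we have $B(e^u)=\int_0^\infty e^{-y}\beta(u+y)\,dy$. Split this
integral at $y=(a-1)u$. Since $\beta$ grows at most polynomially,
$$\beta(u)\le B(e^u)\le\beta(au)+o(1),\qquad u\to\infty .$$
In particular $B=O(\psi)$, and we let $T$ realise $B$.

(ii) By (i), for $\beta\in\cc$ and $a>1$ we have
$\Lambda(\beta)\le\Lambda'(D_a\beta)$ and $\Lambda'(\beta)\le\Lambda(D_a\beta)$.
Applying the second inequality to $D_{1/a}\beta$ gives
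$\Lambda'(D_{1/a}\beta)\le\Lambda(\beta)\le\Lambda'(D_a\beta)$. Let $a\to1$.
\end{proof}

We shall use the following case of Deny's theorem \cite{De}. {\it Let $\eta$ be a
positive Radon measure on $\IR$ with full support, and let $G\ge0$ be a continuous
function with $G(x)=\int G(x+y)\,d\eta(y)$ for all $x$. Then
$G(x)=\int e^{kx}d\pi(k)$ for a positive measure $\pi$ carried by the set of real
$k$ with $\int e^{ky}d\eta(y)=1$.}

\begin{thm}[weak$^*$-Mercerian theorem]\label{mercer}
Assume \eqref{D}. Let $\Lambda$ be a nonzero limit functional and let $c>0$. Then
\begin{equation}\label{star}
\Lambda(\hat\beta)=c\,\Lambda(\beta)\qquad\text{for all }\beta\in\cc
\end{equation}
if and only if there are limit functionals $\Lambda_k$, $k\in K(c)$, such that
$\Lambda_k\circ D_a=a^k\Lambda_k$ for all $a>0$ and
$\Lambda=\sum_{k\in K(c)}\Lambda_k$ on $\cc$.
\end{thm}

\begin{proof}
If such a decomposition exists, then $\Lambda(D_s\beta)=\sum_ks^k\Lambda_k(\beta)$.
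Integrating against $e^{-s}ds$ and using Lemma \ref{abel}(ii) gives \eqref{star}.

Conversely assume \eqref{star}. Fix $\beta\in\cc$ and put
$g(a)=\Lambda(D_a\beta)$. This function is nonnegative and nondecreasing. Apply
\eqref{star} to $D_a\beta$. Lemma \ref{abel} then shows that $g$ is continuous and
$$c\,g(a)=\int_0^\infty e^{-s}g(as)\,ds,\qquad a>0 .$$
Let $\eta$ be the image of $c^{-1}e^{-s}ds$ under $\log$. The integral
$\int e^{ky}d\eta(y)$ equals $\Gamma(1+k)/c$ for $k>-1$ and is infinite otherwise.
As $\Gamma$ is strictly convex, it equals $1$ for at most two values of $k$. By
Deny's theorem $g$ is a nonnegative combination of the corresponding powers $a^k$.
Negative powers cannot occur, since $g$ is bounded near zero. Thus
\begin{equation}\label{powers}
\Lambda(D_a\beta)=\sum_{k\in K(c)}\varphi_k(\beta)\,a^k,\qquad\varphi_k(\beta)\ge0 .
\end{equation}
Since $\Lambda(\Psi)>0$, the set $K(c)$ is not empty.

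By the Markov--Kakutani theorem there is a dilation invariant state $\LIM$ on the
algebra of all bounded functions of $a\in(0,\infty)$ which vanishes on functions
with bounded support. For the largest $k\in K(c)$ define
$$\Lambda_k(h)=\LIM_{a\to\infty}\,a^{-k}\Lambda(D_ah),\qquad h\in\ce .$$
If $K(c)$ has a second point $k$, define
$\Lambda_k(h)=\LIM_{a\to\infty}a^k\Lambda(D_{1/a}h)$. In each case the function of
$a$ is bounded for $a\ge1$, by \eqref{powers} with $\beta=\Psi$. So $\Lambda_k$ is
a limit functional. The invariance of $\LIM$ gives
$\Lambda_k\circ D_b=b^k\Lambda_k$, and \eqref{powers} gives
$\Lambda_k=\varphi_k$ on $\cc$. Putting $a=1$ in \eqref{powers} completes the
proof.
\end{proof}

\noindent{\bf Remark}: For $\Psi(u)\sim u$, the easy implication above is
essentially the weak$^*$-Karamata theorem (\cite{CPS}, Theorem 2.2).

\section{\bf The zeta function formula}

To handle the operator $A$ in \eqref{zeta} we use \cite{CPS}, Lemma 3.3. It states
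that for bounded $T\ge0$, $0<m\le b\le M$ and $1\le s<2$,
\begin{equation}\label{jensen}
m^{s-1}b^{1/2}T^sb^{1/2}\le(b^{1/2}Tb^{1/2})^s\le M^{s-1}b^{1/2}T^sb^{1/2}.
\end{equation}

\begin{thm}\label{main}
Let $\psi$ be arbitrary, let $\omega$ be any extended limit and let $c>0$. The
following are equivalent.\\
(i) For every $T\in\ct_\psi$,
$$\olim\frac{\Tr(T^{1+1/\log t})}{\psi(t)}=c\,\tau_\omega(T).$$
(ii) Condition \eqref{D} holds, and on $\ct_\psi$ the functional $\tau_\omega$ is
a convex combination of functionals $\tau_{\omega_k}$, where $k\in K(c)$ and
$\omega_k$ is an extended limit of degree $k$.\\
(iii) For every $(\cn,\tau)$, the functional $\tau_\omega$ is a trace on
$\cm_\psi(\cn)$ and \eqref{zeta} holds.
\end{thm}

\begin{proof}
Clearly (iii) implies (i). By Lemma \ref{compare}(i), each of the three conditions
implies \eqref{D}, so we assume it. Put $\Lambda=\Lambda_\omega$. We show that (i)
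and (ii) each imply \eqref{star}, and that \eqref{star} implies (ii) and (iii).

Assume (i), and consider the limit functional $\Lambda'(h)=c^{-1}\Lambda(\hat h)$.
By Lemma \ref{compare}(ii) it agrees with $\Lambda$ on every $\beta_T$,
$T\in\ct_\psi$. By Lemma \ref{abel}(i) the functions $a\mapsto\Lambda'(D_a\beta)$
are continuous. Lemma \ref{transfer}(ii) now gives \eqref{star}.

Assume (ii), with weights $\theta_k$. Lemma \ref{transfer}(ii) applies to
$\Lambda'=\sum_k\theta_k\Lambda_{\omega_k}$ and shows that $\Lambda=\Lambda'$ on
$\cc$. So \eqref{star} holds by Theorem \ref{mercer}.

Now assume \eqref{star}, and let $\Lambda_k$ be as in Theorem \ref{mercer}. The
numbers $\theta_k=\Lambda_k(\Psi)$ are nonnegative with sum $1$. If $\theta_k=0$
then $\Lambda_k=0$. Otherwise $\Lambda_k/\theta_k$ comes from an extended limit of
degree $k$. This proves (ii).

To prove (iii), let $0\le T\in\cm_\psi(\cn)$. By \eqref{powers},
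\begin{equation}\label{cont}
\lim_{a\downarrow1}\ \olim\frac{B_T(t^a)}{\psi(t)}=\tau_\omega(T).
\end{equation}
This implies \eqref{add}, so $\tau_\omega$ is a trace. Lemma \ref{compare}(ii) and
\eqref{star} give \eqref{zeta} for $A=1$. If $b\in\cn$ is positive and invertible,
then \eqref{jensen} shows that
$$\tau(bT^s)=(1+o(1))\,\tau((b^{1/2}Tb^{1/2})^s),\qquad s\downarrow1 .$$
For $A=b$ the left side of \eqref{zeta} therefore equals
$c\,\tau_\omega(b^{1/2}Tb^{1/2})=c\,\tau_\omega(bT)$. Such elements $b$ span
$\cn$, and both sides of \eqref{zeta} are linear in $A$.
\end{proof}

When these conditions are satisfied we say that {\bf the zeta function formula
holds} for $(\psi,\omega)$ with constant $c$.

\begin{cor}\label{range}
The zeta function formula holds for some extended limit and some constant if and
only if $\psi$ satisfies \eqref{D}. The constants which occur are exactly the
numbers $\Gamma(1+k)$ with $k_-\le k\le k_+$.
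\end{cor}

\begin{proof}
Combine Theorem \ref{main} and Proposition \ref{exist}.
\end{proof}

\begin{cor}\label{converse}
Suppose that $\psi$ satisfies \eqref{rv}. The zeta function formula holds for
$(\psi,\omega)$ with constant $c$ if and only if $c=\Gamma(1+k)$ and
$\tau_\omega=\tau_{\omega'}$ on $\ct_\psi$ for some exponentiation invariant
$\omega'$. In particular, for $\psi(t)=\log(1+t)$, the formula
$$\tilde\omega\text{-}\!\lim_{r\to\infty}\frac1r\tau(AT^{1+\frac1r})
=\tau_\omega(AT),\qquad\tilde\omega(f)=\omega(f\circ\log),$$
holds for all $\cn$, $A$ and $T\ge0$ if and only if $\tau_\omega$ is the Dixmier
trace of an exponentiation invariant extended limit.
\end{cor}

\begin{proof}
Condition \eqref{rv} implies \eqref{D}. Taking $f=1$ in \eqref{deg} shows that $k$
is the only possible degree. For this degree, \eqref{deg} reduces to
exponentiation invariance.
\end{proof}

\noindent{\bf Remark}: Suppose that $\omega$ has degree $k$, that $T\ge0$ and that
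$T^p\in\cm_\psi(\cn)$. Since $T^{p+1/r}=(T^p)^{1+1/(pr)}$, Theorem \ref{main} and
\eqref{deg} give
$$\olim\frac{\tau(AT^{p+1/\log t})}{\psi(t)}=p^k\,\Gamma(1+k)\,\tau_\omega(AT^p).$$
This extends the zeta function formulae of \cite{CPS}, Section 5.

\section{\bf The formula for the heat semigroup}

Fix $q>0$. For $T\ge0$ we take $e^{-(\lambda T)^{-q}}$ to vanish on $\ker T$. Even
for $\psi(t)=\log(1+t)$ the function
$\lambda^{-1}\tau(e^{-(\lambda T)^{-q}})$ may be unbounded \cite{CRSS}. As in
\cite{SZ} and \cite{GS}, we therefore work with its integrated form
$$H_{A,T}(t)=\frac1{\Gamma(1+1/q)}\int_0^t\tau(Ae^{-(\lambda T)^{-q}})
\frac{d\lambda}{\lambda^2},\qquad H_T=H_{1,T}.$$
The relevant substitution is now $t\mapsto t\psi(t)$, which also governs the
Lidskii formulae of \cite{SSZ}.

\begin{thm}\label{heat}
Let $\psi$ be arbitrary, let $\omega$ be any extended limit and let $c>0$. The
following are equivalent.\\
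(i) $\olim H_T(t)/\psi(t)=c\,\tau_\omega(T)$ for every $T\in\ct_\psi$.\\
(ii) We have $\psi(t\psi(t))=O(\psi(t))$, and for all $T\in\ct_\psi$ and $N>0$,
$$\olim\frac{B_T(Nt\psi(t))}{\psi(t)}=c\,\tau_\omega(T).$$
(iii) For every $(\cn,\tau)$, the functional $\tau_\omega$ is a trace on
$\cm_\psi(\cn)$ and
$$\olim\frac{H_{A,T}(t)}{\psi(t)}=c\,\tau_\omega(AT),
\qquad A\in\cn,\quad0\le T\in\cm_\psi(\cn).$$
In particular, none of these conditions depends on $q$.
\end{thm}

\begin{proof}
By the spectral theorem $H_{A,T}(t)=\tau(Ag_t(T))$, where
$$g_t(x)=\frac x{\Gamma(1+1/q)}\int_{1/(tx)}^\infty e^{-v^q}dv .$$
This function increases with $x$. Since $\Gamma(1+1/q)>1/2$, it satisfies
$$0\le x-g_t(x)\le2/t,\qquad g_t(x)\le Ctx^2,\qquad
g_t(\lambda x)=\lambda g_{\lambda t}(x).$$
For $0\le A\le1$ the first of these gives
$A^{1/2}TA^{1/2}\le A^{1/2}g_t(T)A^{1/2}+2/t$. Hence
\begin{equation}\label{lower}
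B_{A^{1/2}TA^{1/2}}(R)\le H_{A,T}(t)+2R/t,\qquad R,t>0 .
\end{equation}
Taking $A=1$, $T=T_\psi$ and $R=t\psi(t)$ shows that (i) implies
$\psi(t\psi(t))=O(\psi(t))$. As (iii) implies (i), we may assume from now on that
$\psi(t\psi(t))\le M\psi(t)$ for large $t$, where $M\ge2$.

For large $R$ we then have $\psi(M^4R)\le M\psi(R)$, and iteration gives
$\psi(yR)\le My^{1/4}\psi(R)$ for all $y\ge1$. For $0\le T\in\cm_\psi(\cn)$, all
$t>0$ and all large $R$, it follows that
\begin{equation}\label{upper}
H_T(t)\le B_T(R)+Ct\int_R^\infty\frac{\psi(s)^2}{s^2}\,ds
\le B_T(R)+Ct\,\frac{\psi(R)^2}R .
\end{equation}
Write $J_N(T)$ for the left side of the formula in (ii).

Assume (i). Applying it to $\lambda T$ gives
$\olim H_T(\lambda t)/\psi(t)=c\,\tau_\omega(T)$ for every $\lambda>0$. Use
\eqref{lower} and \eqref{upper} with $\lambda t$ in place of $t$ and
$R=Nt\psi(t)$. We obtain
$$J_N(T)-2N/\lambda\le c\,\tau_\omega(T)\le J_N(T)+C\lambda,$$
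with $C$ independent of $\lambda$. Letting $\lambda\to\infty$ on the left and
$\lambda\to0$ on the right proves (ii).

Assume (ii), and let $0\le T\in\cm_\psi(\cn)$. Realising $B_T$ shows that
$J_N(T)=c\,\tau_\omega(T)$ for all $N$. Realising $t\mapsto B_T(2t)$ shows that
$J_2(T)=c\,\olim B_T(2t)/\psi(t)$. So \eqref{add} holds and $\tau_\omega$ is a
trace. In \eqref{upper} take $R=Nt\psi(t)$ with $N\ge1$. For large $t$ the last
term is at most $CN^{-1/2}\psi(t)$, with $C$ independent of $N$. Thus
$$\olim\frac{H_T(t)}{\psi(t)}\le c\,\tau_\omega(T).$$
In \eqref{lower} take the same $R$ and let $N\to0$. This gives
$$c\,\tau_\omega(AT)\le\olim\frac{H_{A,T}(t)}{\psi(t)},\qquad0\le A\le1 .$$
Adding this inequality for $A$ and for $1-A$, and comparing with the previous one,
we see that equality holds. Linearity in $A$ now gives (iii).
\end{proof}

\begin{cor}\label{zetaheat}
The conditions of Theorem \ref{heat} hold with $c=1$ in each of the following
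cases:\\
(i) the zeta function formula holds for $(\psi,\omega)$ with some constant;\\
(ii) $\psi$ satisfies \eqref{D} and $\omega$ is exponentiation invariant.
\end{cor}

\begin{proof}
In both cases \eqref{D} holds. So for $N>0$ and $a>1$ we have
$t\le Nt\psi(t)\le t^a$ for large $t$, and it suffices to verify \eqref{cont}. In
case (i) this has been done. In case (ii) take $a=2^{1/n}$. Since
$1\le\sigma_a\le\sigma_2$, \eqref{cocycle} gives
$$0\le\Lambda_\omega(D_a\beta_T)-\Lambda_\omega(\beta_T)
\le C\tilde\omega(\sigma_a-1)\le C'\tilde\omega(\log\sigma_a)
=\frac{C'}n\,\tilde\omega(\log\sigma_2).$$
Let $n\to\infty$.
\end{proof}

Part (ii) confirms the expectation in \cite{GS} that \eqref{rv} is not needed for
the heat formula.

\section{\bf Application to the question of Gayral and Sukochev}

For $c>0$ with $K(c)\neq\emptyset$ and for $a>1$, put
$$\delta_a(t)=\min_{k\in K(c)}\Big|\frac{\psi(t^a)}{\psi(t)}-a^k\Big| .$$
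We first treat one invariant extended limit at a time.

\begin{prop}\label{single}
Assume \eqref{D} and let $\omega$ be exponentiation invariant. The zeta function
formula holds for $(\psi,\omega)$ with constant $c$ if and only if
$K(c)\ne\emptyset$ and $\omega(\delta_a)=0$ for every $a>1$.
\end{prop}

\begin{proof}
By the Gelfand representation we regard $\tilde\omega$ as a probability measure on
the spectrum of $L^\infty(\IR_+^*)$. Each $D_a$ is induced by a measure preserving
homeomorphism, and ``a.e.'' will refer to this measure. Since
$D_a\sigma_a=D_a\Psi/\Psi$, the condition $\omega(\delta_a)=0$ means that
\begin{equation}\label{ae}
\sigma_a\in\{a^k\ |\ k\in K(c)\}\quad\text{a.e.}
\end{equation}

Suppose that \eqref{ae} holds for all $a>1$, and put
$\kappa_a=\log\sigma_a/\log a$. For $a,b>1$, \eqref{cocycle} expresses
$\kappa_{ab}$ as a convex combination, with nonzero weights, of $\kappa_a$ and
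$D_{1/a}\kappa_b$. All three functions take their values a.e.\ in $K(c)$, which
has at most two points. So they agree a.e. Hence there is a single function
$\kappa$, invariant a.e.\ under every $D_a$, with $\sigma_a=a^\kappa$ a.e.\ for
each $a>1$. The relation $\sigma_a\cdot D_{1/a}\sigma_{1/a}=1$ extends this to all
$a>0$. By Lemma \ref{abel}(ii) and \eqref{cocycle}, for $\beta\in\cc$,
$$\Lambda_\omega(\hat\beta)
=\int_0^\infty e^{-s}\,\tilde\omega(s^\kappa\beta/\Psi)\,ds
=\tilde\omega\big(\Gamma(1+\kappa)\,\beta/\Psi\big)=c\,\Lambda_\omega(\beta).$$
This is \eqref{star}, so the formula holds.

Conversely suppose that the formula holds, so that $K(c)\ne\emptyset$. Let $\cf$
be the linear span of the functions $\beta/\Psi$, $\beta\in\cc$. By
\eqref{cocycle} and \eqref{powers}, for each $f\in\cf$ the function
$a\mapsto\tilde\omega(\sigma_af)$ is a linear combination of the $a^k$,
$k\in K(c)$.

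The space $\cf$ contains $1$, and it also contains every $\sigma_b$. Indeed, put
$\Phi=D_{1/b}\Psi$. The functions $\Psi$ and $\Phi$ are locally Lipschitz, and
$(\Psi^2/\Phi)'=2\sigma_b\Psi'-\sigma_b^2\Phi'$. Therefore
$\sigma_b\Psi+\|\sigma_b\|_\infty^2\Phi$ lies in $\cc$, as does $\Phi$.

If $K(c)=\{k\}$, then $\tilde\omega((\sigma_a-a^k)f)=0$ for all $f\in\cf$. Taking
$f=\sigma_a-a^k$ gives \eqref{ae}.

Suppose that $K(c)=\{k,l\}$ with $k<l$. Define $p\in\cf$ by
$\sigma_2=2^kp+2^l(1-p)$, and put
$$r_a=\sigma_a-a^kp-a^l(1-p)\in\cf .$$
For $f\in\cf$, the function $a\mapsto\tilde\omega(r_af)$ is a linear combination
of $a^k$ and $a^l$ which vanishes at $a=1$ and at $a=2$. So it is identically
zero. Taking $f=r_a$ shows that, for each $a>0$,
$$\sigma_a=a^kp+a^l(1-p)\quad\text{a.e.}$$
Now $\sigma_a>0$, so letting $a=2^n$ with $n\to\pm\infty$ gives $0\le p\le1$ a.e.
Moreover
$$\sigma_{1/2}-\frac1{\sigma_2}
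=(2^{l-k}+2^{k-l}-2)\,\frac{p(1-p)}{\sigma_2}\quad\text{a.e.}$$
The left side has integral zero, because $1/\sigma_2=D_{1/2}\sigma_{1/2}$. Hence
$p(1-p)=0$ a.e., and \eqref{ae} follows.
\end{proof}

We can now answer the question posed in \cite{GS}.

\begin{thm}\label{question}
Let $C_\zeta,C_\xi>0$ and put $c=1/C_\zeta$. The equalities
$$\tau_\omega(AT)=C_\zeta\ \olim\frac{\tau(AT^{1+1/\log t})}{\psi(t)}
=C_\xi\ \olim\frac1{\psi(t)}\int_0^t\tau(Ae^{-(\lambda T)^{-1}})
\frac{d\lambda}{\lambda^2}$$
hold for all $(\cn,\tau)$, all $A\in\cn$, all positive $T\in\cm_\psi(\cn)$ and all
exponentiation invariant extended limits $\omega$ if and only if:\\
(1) $\psi(t^2)=O(\psi(t))$;\\
(2) $K(c)\neq\emptyset$ and, for every $a>1$,
$$\lim_{x,L\to\infty}\frac1L\int_x^{x+L}\delta_a(\exp e^y)\,dy=0;$$
(3) $C_\xi=1$.\\
The first equality alone holds in this generality if and only if (1) and (2) hold.
\end{thm}

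\begin{proof}
In view of Theorem \ref{main}, Corollary \ref{zetaheat} and Proposition
\ref{single}, we may assume \eqref{D} and $K(c)\ne\emptyset$. It remains to show,
for fixed $a>1$, that the limit in (2) is zero if and only if
$\omega(\delta_a)=0$ for every exponentiation invariant $\omega$.

Put $F(y)=\delta_a(\exp e^y)$. In the variable $y$, exponentiation invariance
becomes translation invariance. Suppose that the averages of $F$ over intervals
$[x_n,x_n+L_n]$, with $x_n,L_n\to\infty$, stay above some $\epsilon>0$. A weak$^*$
cluster point of these averaging functionals is an invariant extended limit with
$\omega(\delta_a)\ge\epsilon$.

Conversely, the function $\phi(y)=\log\Psi(e^y)$ is increasing, and by \eqref{D}
its increments over unit intervals are bounded. Now $F$ is a Lipschitz function of
the bounded function $\phi(y+\log a)-\phi(y)$. So for $L\ge1$ the variation of $F$
on $[x,x+L]$ is at most $CL$, and
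$$\frac1n\sum_{j=0}^{n-1}F(x+jL/n)\le\frac1L\int_x^{x+L}F(y)\,dy+\frac{CL}n .$$
Apply an invariant $\omega$ in the variable $x$. The left side gives
$\omega(\delta_a)$. Letting $n\to\infty$ and then $L\to\infty$ shows that (2)
implies $\omega(\delta_a)=0$.
\end{proof}

The next example shows that \eqref{rv} is not necessary, even after replacing
$\psi$ by an equivalent function.

\begin{exam}
For $x\ge1$ put $v(x)=\sqrt x\,\sin\sqrt x$ and $\kappa(x)=(1+e^{v(x)})^{-1}$.
Define
$$\psi(t)=e^{-e}\,t\quad(0\le t\le e^e),\qquad
\psi(t)=\exp\int_1^{\log\log t}\kappa(x)\,dx\quad(t\ge e^e).$$
We have $0<\kappa<1$ and $|\kappa'/\kappa|\le|v'|\le1$. For $t>e^e$, with $\kappa$
and $\kappa'$ evaluated at $\log\log t$,
$$\psi'(t)=\frac{\kappa\,\psi(t)}{t\log t},\qquad
\frac{d\log\psi'(t)}{d\log t}=\frac{\kappa+\kappa'/\kappa-1}{\log t}-1<0 .$$
The slope also drops at $e^e$. Thus $\psi$ is concave and increasing. It is
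unbounded since $\kappa\ge1/2$ on arbitrarily long intervals, and it satisfies
\eqref{D} since $\kappa<1$.

Fix $M>0$ and $a>1$. Far out, the set where $|v|\le M$ consists of intervals of
bounded length around the points $(n\pi)^2$, and the gaps between them tend to
infinity. If $y$ is at distance more than $\log a$ from this set, then on
$[y,y+\log a]$ the function $\kappa$ stays within $e^{-M}$ of $0$, or stays within
$e^{-M}$ of $1$. Taking $c=1$, we get $\delta_a(\exp e^y)=O(e^{-M})$ for such $y$.
As $M$ is arbitrary, condition (2) holds. So both formulae hold for every
exponentiation invariant $\omega$, with $C_\zeta=C_\xi=1$. However
$$\liminf_{t\to\infty}\frac{\psi(t^a)}{\psi(t)}=1,\qquad
\limsup_{t\to\infty}\frac{\psi(t^a)}{\psi(t)}=a\qquad(a>1).$$

Suppose that $\psi_1$ defines the same ideal of ${\mathcal B}(\ell^2)$. Considering
$T_\psi$ and $T_{\psi_1}$ shows that $\psi_1$ is comparable with $\psi$ at
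infinity. If $\psi_1$ satisfied \eqref{rv}, we would have $a/C\le a^k\le C$ for
all $a>1$, which is impossible.
\end{exam}

\section{\bf The Dixmier traces which are residues}

Given an extended limit $\gamma$, the associated {\bf zeta function residue} is
$$\zeta_\gamma(T)=\gamma\text{-}\!\lim_{t\to\infty}
\frac{\tau(T^{1+1/\log t})}{\psi(t)},\qquad0\le T\in\cm_\psi(\cn).$$
By Lemma \ref{compare} it is defined on all of $\ct_\psi$ exactly when \eqref{D}
holds, and then $\zeta_\gamma(T)=\Lambda_\gamma(\hat\beta_T)$. We assume \eqref{D}
throughout this section.

Recall that a smooth function $F$ on $(0,\infty)$ is completely monotone if
$(-1)^nF^{(n)}\ge0$ for all $n\ge0$. By Bernstein's theorem (\cite{W}, Chapter
IV), this holds if and only if $F(\lambda)=\lambda\int_0^\infty e^{-\lambda s}m(s)\,ds$
for some nonnegative nondecreasing function $m$.

Put $V=\cc-\cc$. This space is closed under taking positive parts, because
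$(\beta_1-\beta_2)_+=\max(\beta_1,\beta_2)-\beta_2$. For a limit functional
$\Lambda$ and $h\in V$ write $F_h(\lambda)=\Lambda(D_{1/\lambda}h)$.

\begin{lemma}\label{positive}
Suppose that $F_\beta$ is completely monotone for every $\beta\in\cc$. If $h\in V$
and $\hat h\ge0$, then $\Lambda(h)\ge0$.
\end{lemma}

\begin{proof}
By Bernstein's theorem and the uniqueness of Laplace transforms, there is a linear
map $h\mapsto m_h$ on $V$, with $m_h$ determined almost everywhere, such that
$$F_h(\lambda)=\lambda\int_0^\infty e^{-\lambda s}m_h(s)\,ds .$$
For $\beta\in\cc$ the function $m_\beta$ is nondecreasing. Let $\rho$ be as in
Lemma \ref{abel}(ii). Comparing Laplace transforms, we find that almost everywhere
\begin{equation}\label{cov}
m_{D_ah}(s)=m_h(as),\qquad
m_{\int\rho(b)D_bh\,db}(s)=\int_0^\infty\rho(b)\,m_h(bs)\,db .
\end{equation}
In particular $m_{\hat h}(s)=F_h(1/s)$. This function is continuous and takes the
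value $\Lambda(h)$ at $s=1$. So it suffices to prove that $m_g\ge0$ whenever
$0\le g\in V$.

Write $g=\beta_1-\beta_2$ with $\beta_1,\beta_2\in\cc$. Put
$\beta=\beta_1+\beta_2$ and $v_n=D_n\beta-D_{1/n}\beta$ for integers $n\ge1$. The
$v_n$ increase with $n$, and $v_1=0$.

We first show that $m_w\ge0$ if $w\in V$ and $0\le w\le nv_n$ for some $n$. The
function $G(u)=\int_0^uw(y)\,dy/y$ satisfies
$$G(u)\le n\int_{u/n}^{nu}\beta(y)\,\frac{dy}y\le2n\,(\log n)\,\beta(nu),$$
so $G\in\cc$. Also $D_aG-G=\int_1^aD_bw\,db/b$ for $a>1$. By \eqref{cov},
$$\int_1^am_w(bs)\,\frac{db}b=m_G(as)-m_G(s)\ge0$$
for almost all $s$. The left side is continuous in $s$, so it is nonnegative for
all $s>0$ and $a>1$. Hence $m_w\ge0$.

Now put $g_n=(g-nv_n)_+\in V$, so that $g_1=g$. Let $L$ be a positive integer, let
$1/L\le a\le L$, and put $n'=Ln+1$. We have $|D_ag-g|\le v_L$ and
$0\le D_av_n\le v_{Ln}$, and therefore
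$$0\le D_ag_n-g_{n'}\le v_L+n'v_{n'}\le(n'+1)\,v_{n'+1}.$$
By the previous paragraph and \eqref{cov},
\begin{equation}\label{shift}
m_{g_n}(as)\ge m_{g_{n'}}(s)\quad\text{for almost all }s .
\end{equation}
The case $a=L=1$ shows that $m_{g_n}$ decreases to a limit $m_\infty$. By monotone
convergence,
$$\int_0^\infty e^{-s}m_\infty(s)\,ds=\lim_{n\to\infty}\Lambda(g_n)\ge0 .$$
Letting $n\to\infty$ in \eqref{shift} gives $m_\infty(as)\ge m_\infty(s)$ almost
everywhere, for every $a>0$. Applying this to $1/a$ as well, we see that
$m_\infty$ is dilation invariant. It is therefore constant, and the constant is
nonnegative. Thus $m_g\ge m_\infty\ge0$.
\end{proof}

\begin{thm}\label{residue}
Let $\omega$ be any extended limit. The following are equivalent.\\
(i) There are an extended limit $\gamma$ and a number $\theta>0$ with
$\tau_\omega=\theta\zeta_\gamma$ on $\ct_\psi$.\\
(ii) For every $T\in\ct_\psi$ the function
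$$\lambda\mapsto\olim\frac1{\psi(t)}\int_0^{t^{1/\lambda}}\mu_s(T)\,ds$$
is completely monotone on $(0,\infty)$.\\
In this case $\tau_\omega=\theta\zeta_\gamma$ on the positive cone of
$\cm_\psi(\cn)$ for every $(\cn,\tau)$.
\end{thm}

\begin{proof}
Put $\Lambda=\Lambda_\omega$, so that the function in (ii) is $F_{\beta_T}$.

Assume (i). Lemmas \ref{abel}(i) and \ref{transfer}(ii) give
$\Lambda(\beta)=\theta\Lambda_\gamma(\hat\beta)$ for all $\beta\in\cc$. This
proves the last assertion of the theorem. By Lemma \ref{abel}(ii) it also gives
$$F_\beta(\lambda)=\theta\lambda\int_0^\infty e^{-\lambda s}
\Lambda_\gamma(D_s\beta)\,ds,$$
which is completely monotone.

Assume (ii). Given $\beta\in\cc$, choose $T$ as in Lemma \ref{transfer}(i), and
apply that lemma to the limit functionals $\Lambda\circ D_b$, $b>0$. We get
$$F_{\beta_T}(a\lambda)\le F_\beta(\lambda)\le F_{\beta_T}(\lambda),\qquad a>1 .$$
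As $F_{\beta_T}$ is continuous, $F_\beta=F_{\beta_T}$. So Lemma \ref{positive}
applies.

Suppose that $h\in V$, $f\in\ce_0$ and $\hat h+f\ge0$. Since
$\hat\Psi\ge\Psi/e$, for each $\epsilon>0$ there is a constant $M>0$ with
$\hat h+\epsilon\hat\Psi+M\ge0$. Positive constants lie in $\cc\cap\ce_0$. Lemma
\ref{positive}, applied to $h+\epsilon\Psi+M$, therefore gives
$\Lambda(h)\ge-\epsilon$. It follows that $\hat h+f\mapsto\Lambda(h)$ is a well
defined positive linear functional on a subspace of $\ce$, and that it vanishes on
$\ce_0$. This subspace contains the order unit $\hat\Psi$. By the Hahn--Banach
theorem the functional has a positive extension $\Lambda'$ to $\ce$.

Now $\Lambda'$ is a limit functional with $\Lambda'(\hat\Psi)=1$. So
$\Lambda'=\theta\Lambda_\gamma$ for some extended limit $\gamma$ and some
$\theta>0$. Finally
$\tau_\omega(T)=\Lambda'(\hat\beta_T)=\theta\zeta_\gamma(T)$.
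\end{proof}

\end{document}
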